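\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Singular Locus of the Hafnian]{On the Singular Locus of the Hafnian and Varieties of Bounded Hafnian Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X(n,r)$ be the variety of complex symmetric $n\times n$ matrices with zero diagonal whose principal hafnians of size $2r+2$ all vanish. Our first result is that the singular locus of the $n\times n$ hafnian has codimension exactly $2n-2$. Hence the hafnian has strength $n-1$. For odd $n$, we show that the $n$ principal hafnians of size $n-1$ form a regular sequence. Both statements are cases of the formula
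$$\dim X(n,r)=\max\Big\{\binom{2r+2}{2}-1,\ \binom r2+r(n-r)\Big\},$$
an algebraic analogue of the Erd\H os--Gallai theorem on matchings. We prove it for $2r+2\le n\le 2r+4$ and for $n\ge 3r+3$. For every $n\ge 2r+2$, we prove that it gives the local dimension of $X(n,r)$ at a matching with $r$ edges.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be a complex symmetric $n\times n$ matrix with zero diagonal. For $n$ even, its hafnian is
$$\haf(A)=\sum_M\ \prod_{\{i,j\}\in M}a_{ij},$$
summed over the perfect matchings $M$ of $\{1,\dots,n\}$. The aim of this paper is to find the dimension of the singular locus of the hypersurface $\haf=0$ and, more generally, of the varieties defined by principal hafnians of a given size.

The bipartite form of this problem, which concerns the permanent, goes back to von zur Gathen \cite{vzg}, who used the singular locus to bound determinantal complexity. Boralevi, Carlini, Micha\l ek and Ventura \cite{bcmv} studied it with torus actions and tangent spaces. They showed that for the $k\times k$ permanent, $k\ge6$, the codimension lies between $6$ and $2k$, and conjectured that the maximal permanents of a $k\times(k+1)$ matrix form a regular sequence. Ideals of $2\times2$ permanents were described in \cite{ls}, and related counting problems over finite fields are treated in \cite{hks,syz}.

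Restricting to bipartite matrices turns a lower bound on the codimension for the permanent of size $n/2$ into one for the hafnian of size $n$. This can never give more than $n$. To our knowledge the true value has not been determined before. It is almost twice as large.

\begin{theorem}\label{SING}
If $n\ge4$ is even, the singular locus of the hypersurface $\haf=0$ has codimension $2n-2$ in $\C^{\binom n2}$. If $n\ge3$ is odd, the $n$ principal hafnians of size $n-1$ form a regular sequence.
\end{theorem}

For the Pfaffian, the corresponding codimensions are $6$ and $3$, whatever the size.

The {\em strength} of a form is the least $s$ for which it can be written as $f_1g_1+\dots+f_sg_s$ with forms $f_i,g_i$ of positive degree. Theorem \ref{SING} shows that expansion along a row is optimal.

\begin{corollary}\label{STR}
For even $n\ge4$, the $n\times n$ hafnian has strength $n-1$.
\end{corollary}

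We now turn to hafnians of any size. For $n\ge 2r+2$, let $X(n,r)$ be the variety on which all principal hafnians of size $2r+2$ vanish. The coordinate subspaces of $X(n,r)$ correspond to graphs without $r+1$ disjoint edges. By a theorem of Erd\H os and Gallai \cite{eg}, their largest dimension is the maximum of $\binom{2r+1}2$ and $\binom r2+r(n-r)$. The first term is too small for $X(n,r)$ itself, which contains the hafnian hypersurface on $2r+2$ indices. So we put
$$D(n,r)=\max\Big\{\binom{2r+2}{2}-1,\ \binom r2+r(n-r)\Big\}
=r\cdot\max\Big\{2r+3,\ n-\frac{r+1}2\Big\}.$$

\begin{theorem}\label{DIM}
Let $n\ge2r+2$. If $n\le 2r+4$ or $n\ge3r+3$, then $\dim X(n,r)=D(n,r)$. In the remaining cases,
$$D(n,r)\le\dim X(n,r)\le r(2r+3)+\binom{n-2r-3}2.$$
\end{theorem}

The two terms of $D(n,r)$ cross at $n=(5r+7)/2$, which for large $r$ lies between the two ranges. The next result covers this transition. By an {\em $r$-matching} we mean the adjacency matrix of $r$ disjoint edges.

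\begin{theorem}\label{LOC}
For all $n\ge2r+2$, the local dimension of $X(n,r)$ at an $r$-matching is $D(n,r)$.
\end{theorem}

We do not prove that $\dim X(n,r)=D(n,r)$ when $2r+5\le n\le3r+2$. In that range, components containing no $r$-matching are controlled only by Theorem \ref{DIM}.

The proofs use the torus $T$ which rescales rows and columns. The origin is an attractive fixed point, and we move away from it along a $T$-stable curve, as is often done for subvarieties of flag varieties (cf.\ \cite{ck}). Along such a curve we obtain a smaller hafnian variety and two linear forms satisfying cubic equations. These equations are trivial for Pfaffians, and they account for the difference between the two cases.

In \S\ref{PRE} and \S\ref{PAIR} we bound the solutions of such equations. The degeneration is described in \S\ref{LIM} and applied in \S\ref{GLOB} to prove Theorems \ref{SING} and \ref{DIM}. For Theorem \ref{LOC}, the cubic equations have to be carried through all later degenerations. We develop the tool for this in \S\ref{TYPE} and give the proof in \S\ref{MATCH}. The last section discusses the ground field and the remaining range.

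\section{Preliminaries on the Squarefree Algebra}\label{PRE}

For a finite set $I$, put
$$R(I)=\C[x_i:i\in I]/(x_i^2:i\in I),$$
and let $R_d(I)$ be its part of degree $d$. This algebra is a standard tool for permanents (cf.\ \cite{yu}). The torus $T=(\C^*)^I$ acts on it by scaling the $x_i$. We identify $A$ with $q=\sum_{i<j}a_{ij}x_ix_j$ and write $q^{[k]}=q^k/k!$. The coefficients of $q^{[k]}$ are the principal hafnians of size $2k$, so for $|I|=n$,
$$X(n,r)=\{q\in R_2(I): q^{[r+1]}=0\}.$$

We will work at generic points, so elements of $R(I)$ may have coefficients in a finitely generated extension $E$ of $\C$. For a subfield $F\supset\C$ and a form $z$, let $F(z)$ be the field generated over $F$ by the coefficients of $z$, and let $\td(z/F)$ be its transcendence degree over $F$. Derivations of $E$ act on forms coefficientwise. Since the characteristic is zero, $\td(z/F)$ is the dimension of the space of all $\delta z$, where $\delta$ runs over the $F$-derivations of $E$.

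For a form $H$, let $\Ann(H)$ be the space of {\em linear} forms $z$ with $zH=0$.

\begin{lemma}\label{ANN}
If $H\ne0$ has degree $h$, then $\dim\Ann(H)\le h$. If $H,H'$ are linearly independent of degree $h$, then $\dim(\Ann(H)\cap\Ann(H'))\le h-1$.
\end{lemma}

\begin{proof}
Order monomials lexicographically. If the leading variable of $z$ does not divide the leading monomial of $H$, then their product occurs in $zH$. So the elements of $\Ann(H)$ have at most $h$ different leading variables. For the second claim, we may assume that $H$ and $H'$ have different leading monomials. At most $h-1$ variables divide both.
\end{proof}

In the rest of this section and in the next, $H$ is a nonzero form of degree $h$ with coefficients in $F$, and $u,w,z$ are linear forms over $E$.

\begin{lemma}\label{ONE}
If $z^eH=0$, then $\td(z/F)\le h+e-1$.
\end{lemma}

\begin{proof}
Take $e$ minimal. Then $z^{e-1}H\neq0$, and $\delta z\in\Ann(z^{e-1}H)$ for every $F$-derivation $\delta$.
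\end{proof}

If we differentiate a relation $u^iz^eH=0$ with $e\ge1$ and then multiply by $u$, the term containing $\delta u$ vanishes. Thus
\begin{equation}\label{DER}
u^iz^eH=0\quad\Longrightarrow\quad\delta z\in\Ann(u^{i+1}z^{e-1}H)
\end{equation}
for every $F$-derivation $\delta$.

\begin{lemma}\label{TWO}
If $u^2z^eH=0$ with $e\ge1$, then $\td(z/F)\le h+e+2$ or $\td(u/F)\le h+e+1$.
\end{lemma}

\begin{proof}
Consider the forms $u^2z^eH,\ u^3z^{e-1}H,\dots,u^{e+2}H$, all of degree $h+e+2$. If they all vanish, apply Lemma \ref{ONE} to $u$. Otherwise the first nonzero one annihilates every $\delta z$ by (\ref{DER}), and Lemma \ref{ANN} applies.
\end{proof}

\section{A Lemma on Pairs of Linear Forms}\label{PAIR}

The following bound is the source of the term $r(2r+3)$.

\begin{lemma}\label{KEY}
Suppose $w^2uH=wu^2H=0$, while $wH\ne0$ and $uH\ne0$. Then $\td(w,u/F)\le2h+4$.
\end{lemma}

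\begin{proof}
Lemma \ref{ONE}, applied to the forms $wH$ and $uH$, gives
$$\td(u/F(w))\le h+2,\qquad\td(w/F(u))\le h+2.$$
So we are done if either $\td(w/F)$ or $\td(u/F)$ is at most $h+2$. By Lemma \ref{ONE} again, we may therefore assume that $w^3H\ne0$ and $u^3H\ne0$. Since $u^2wH=0$, (\ref{DER}) then gives $\td(w/F)\le h+3$.

Suppose first that $w^2H$ and $wuH$ are linearly independent over $E$. If $\delta$ is an $F(w)$-derivation, differentiating the two relations shows that $\delta u$ annihilates both of these forms. By Lemma \ref{ANN}, $\td(u/F(w))\le h+1$, and the total is at most $2h+4$.

Otherwise $wuH=\gamma w^2H$ for some $\gamma\in E$. Multiplying by $w$ gives $\gamma=0$. So $uwH=0$, and (\ref{DER}) shows that $\delta w\in\Ann(u^2H)$ for every $F$-derivation $\delta$. As $u^2H\ne0$, we get $\td(w/F)\le h+2$.
\end{proof}

\section{Degeneration Along a $T$-curve}\label{LIM}

Let $Y$ be an irreducible closed subvariety of an affine space, with $0\in Y$, and let $c$ be one of the coordinates. For $\tau\in\C^*$, take the image of $Y$ under the map which multiplies $c$ by $\tau$, and close up this family over $\C$. We call the fibre over $\tau=0$ the {\em upper limit} of $Y$ in $c$. This is the degeneration used in \cite{kmy}. Multiplying by $\tau^{-1}$ instead defines the {\em lower limit}. We need three standard properties.

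\begin{itemize}
\item[(L1)] Every component of either limit has dimension $\dim Y$. It is stable under scaling $c$, and under every diagonal torus which preserves $Y$. In particular, it has the form $\{0\}\times Y'$ or $\C\times Y'$, where the first factor is the $c$-axis.
\item[(L2)] Suppose $f_0+f_1c+\dots+f_dc^d$ vanishes on $Y$, with the $f_i$ free of $c$. Then $f_dc^d$ vanishes on the upper limit and $f_0$ on the lower limit.
\item[(L3)] A coordinate subspace contained in $Y$ is contained in both limits.
\end{itemize}

Now fix distinct $v,a\in I$, and write
\begin{equation}\label{SPLIT}
q=c\,x_vx_a+x_vw+x_au+p,
\end{equation}
where $w,u,p$ involve neither $x_v$ nor $x_a$.

\begin{proposition}\label{EDGE}
Let $r\ge1$, and let $P\subset X(n,r)$ be closed, irreducible and $T$-stable. Let $\C\times P_1$ be a component of its upper limit in $c$, and put $G=p^{[r-1]}$. Then on $P_1$,
\begin{equation}\label{CUB}
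p^{[r]}=0,\qquad w^2uG=wu^2G=0.
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $x_v$, $x_a$ and $x_vx_a$ in $q^{[r+1]}$ vanish on $P$, so
$$wp^{[r]}=0,\qquad up^{[r]}=0,\qquad cp^{[r]}+wuG=0.$$
Multiplying the last equation by $w$ and by $u$ shows that $w^2uG=wu^2G=0$ on $P$. Now apply (L2).
\end{proof}

\section{The Dimension Bound and the Singular Locus}\label{GLOB}

Put $d(n,r)=\dim X(n,r)$, so that $d(n,0)=0$.

\begin{proposition}\label{REC}
For $r\ge1$ and $n\ge 2r+2$,
$$d(n,r)\le\max\{d(n-1,r-1)+n-1,\ \ d(n-2,r-1)+4r+1\}.$$
\end{proposition}

\begin{proof}
Let $P\neq\{0\}$ be a component of $X(n,r)$. It is $T$-stable. Choose $v,a$ and a point of $P$ at which $c\ne0$. Scaling the other variables $x_i$ to zero shows that $P$ contains the $T$-curve $\C x_vx_a$. By (L1) and (L3), the upper limit of $P$ in $c$ has a component $\C\times P_1$, and $\dim P_1=\dim P-1$. Let $(w,u,p)$ be the generic point of $P_1$. It satisfies (\ref{CUB}).

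If $wG=0$, then $(p+x_vw)^{[r]}=p^{[r]}+x_vwG=0$. Since $u$ has $n-2$ coordinates, $\dim P_1\le d(n-1,r-1)+n-2$. The case $uG=0$ is symmetric. In the remaining case, Lemma \ref{KEY} applies with $F=\C(p)$, $H=G$ and $h=2r-2$. It gives $\dim P_1\le d(n-2,r-1)+4r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DIM}]
The variety $X(n,r)$ contains the hafnian hypersurface on any $2r+2$ indices. It also contains the coordinate subspace of all edges meeting a given set of $r$ indices. Hence $d(n,r)\ge D(n,r)$.

For the upper bound, put $N=n-2r$ and
$$U(r,N)=\sum_{i=1}^r\max\{4i+1,\ 3i+N-2\}.$$
We show by induction on $r$ that $d(n,r)\le U(r,N)$. The second term in Proposition \ref{REC} is at most $U(r-1,N)+4r+1$. The first is at most
\begin{align*}
U(r-1,N+1)+n-1&\le U(r-1,N)+(r-1)+(n-1)\\
&=U(r-1,N)+3r+N-2.
\end{align*}
Both are at most $U(r,N)$.

If $N\le4$, every maximum in the sum is $4i+1$, and $U(r,N)=r(2r+3)$. If $N\ge r+3$, every maximum is $3i+N-2$, and $U(r,N)=r(n-\frac{r+1}2)$. In between,
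$$U(r,N)=r(2r+3)+\sum_{i=1}^{N-4}(N-3-i)=r(2r+3)+\binom{N-3}2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{SING}]
The partial derivatives of the hafnian of size $n=2r+4$ are the principal hafnians of size $n-2$. So the singular locus is $X(n,r)$, and its codimension is
$$\binom n2-\binom{n-2}2+1=2n-2.$$
If $n=2r+3$, then $X(n,r)$ is defined by $n$ forms and has codimension $\binom n2-\binom{n-1}2+1=n$. Hence these forms are a regular sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{STR}]
We use the usual argument (cf.\ \cite{ggil}). If $\haf=\sum_{i=1}^sf_ig_i$, the common zeros of the $f_i$ and $g_i$ are singular points, so $2s\ge2n-2$. Expansion along a row has $n-1$ terms.
\end{proof}

\section{Cones and Their Types}\label{TYPE}

Let $V_1,\dots,V_e$ be coordinate subspaces of $R_1(I)$. By a {\em cone} we mean an irreducible closed subvariety
$$Y\subset R_2(I)\times V_1\times\dots\times V_e$$
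which is stable under $T$ and under scaling each $V_b$ separately. The components of a point in the $V_b$ are called its {\em vectors}. The image $P$ of $Y$ in $R_2(I)$ is the {\em base} of $Y$. It is closed, since $P\times\{0\}\subset Y$.

We say that $\alpha\in\mathbb N^e$ is a {\em type} of $Y$ if $\C(Y)$ has a transcendence basis over $\C(P)$ consisting of $\alpha_b$ coordinates of $V_b$ for each $b$. A set of coordinates {\em spans} if $\C(Y)$ is algebraic over the field which it generates over $\C(P)$. Every spanning set contains a transcendence basis, and so gives upper bounds for the entries of some type.

\begin{lemma}\label{PERS}
Let $\alpha$ be a type of $Y$, and take the upper or lower limit in any coordinate. Let $P_0$ be any component of the corresponding limit of $P$, which is $P$ itself if the coordinate belongs to a vector. Then some component of the limit of $Y$ is a cone with base $P_0$ and type $\alpha$.
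\end{lemma}

\begin{proof}
Let $J$ be an ideal in the polynomial ring of $V_1\times\dots\times V_e$ over a field $k$, homogeneous in each factor. Consider the sets $B$ of variables with $J\cap k[B]=0$ whose size is the dimension of the quotient by $J$. Call the numbers of variables which such a set takes from the $V_b$ a type of $J$. We claim that the types depend only on the multigraded Hilbert function.

That function determines the multidegree of $J$, which is also the multidegree of every monomial initial ideal $\mathrm{in}(J)$. The latter is a sum, with positive coefficients, of one monomial for each top dimensional coordinate subspace in the zero set of $\mathrm{in}(J)$. The monomial records the codimension of the subspace in each $V_b$ \cite[\S8.5]{ms}. If the subspace with coordinates $B$ occurs, then $J\cap k[B]=0$. Conversely, any $B$ as above occurs for an order eliminating the other variables. This proves the claim.

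Now let $\mathcal Y\to\mathcal P$ be the total spaces of the two families. By normalizing $\mathcal P$, we find a discrete valuation ring $\mathcal O$ of $\C(\mathcal P)$ which dominates the local ring along $P_0$, and whose residue field $k$ is finite over $\C(P_0)$. Let $\mathcal A\subset\C(\mathcal Y)$ be the $\mathcal O$-algebra generated by the coordinates of the vectors. It is multigraded, and its graded pieces are free of finite rank. So its generic and special fibres have the same Hilbert function.

By the claim, some set of coordinates with counts $\alpha$ is algebraically independent in $\mathcal A\otimes k$, hence also modulo some minimal prime. This prime defines a point of the limit of $Y$ above the generic point of $P_0$. Its closure has dimension at least $\dim P_0+\sum\alpha_b=\dim Y$, and is the required component.
\end{proof}

Apply the lemma to the lower limit in a coordinate of a vector, and omit that coordinate from the resulting component. We call this {\em deleting} the coordinate. By (L1) and (L2), we get a cone with the same base, on which the old equations hold with the coordinate set to zero. Either the dimension and the chosen type are unchanged, or the dimension and the entry of the type for that vector both drop by one.

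\section{The Dimension at a Matching}\label{MATCH}

Let $|I|=m$, and let $Y\subset R_2(I)\times R_1(I)^{2t}$ be a cone with generic point $(q,y_1,z_1,\dots,y_t,z_t)$. Below, $\Phi$ runs over the $2t$ cubic forms $y_i^2z_i$ and $y_iz_i^2$. We call $Y$, together with integers $h_1,\dots,h_t\ge2r+4$, {\em $(m,r,t)$-admissible} if
\begin{itemize}
\item[(1)] $q^{[r+1]}=0$, and $\Phi q^{[r]}=0$ for all $\Phi$;
\item[(2)] the base of $Y$ contains an $r$-matching;
\item[(3)] $Y$ has a type whose entries for $y_i$ and $z_i$ are at most $h_i$, for all $i$.
\end{itemize}
The {\em excess} of $Y$ is $\varepsilon(Y)=\dim Y-\sum h_i$.

Suppose that we delete the coefficient of one variable $x_j$ from all the $y_i$ and $z_i$, starting from a type as in (3). We then lower $h_i$ by one if both entries for the $i$th pair drop, and leave it unchanged otherwise. We call this {\em removing $j$}. It preserves (3), and it lowers the excess by at most $t$. If the cone has further vectors, their entries in the type do not change.

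\begin{proposition}\label{ADM}
If $Y$ is $(m,r,t)$-admissible, then $\varepsilon(Y)\le rM(m,r,t)$, where
$$M(m,r,t)=\max\Big\{2t+2r+3,\ m+t-\frac{r+1}2\Big\}.$$
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=0$, then $q=0$ and $y_i^2z_i=y_iz_i^2=0$. If $y_i$ or $z_i$ is zero, the pair contributes at most $h_i$ to the type in (3). Otherwise it contributes at most $4\le h_i$, by Lemma \ref{KEY} with $H=1$. So $\varepsilon(Y)\le0$.

Let $r\ge1$ and $M=M(m,r,t)$. Let $\mu$ be an $r$-matching in the base $P$, let $x_vx_a$ be one of its edges, and write $q$ as in (\ref{SPLIT}). The closure of $T\mu$ is a coordinate subspace. So by (L3), the upper limit of $P$ in $c$ has a component $P_0=\C\times P_1$ containing $\mu$. At the generic point of $P_1$ the equations (\ref{CUB}) hold. There $G=p^{[r-1]}$ is nonzero, because it is nonzero at $\mu$. By Lemma \ref{TWO} with $e=1$, and after exchanging $v$ and $a$ if necessary, we may assume that
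\begin{equation}\label{WSMALL}
\td(w/\C(p))\le2r+1.
\end{equation}
Put $q'=p+x_vw$ and $G'=q'^{[r-1]}$. Note that $x_vG'=x_vG$.

First remove $a$. The coefficient of $x_a$ in $\Phi q^{[r]}=0$ now reads
$$(cx_v+u)\,\Phi G'=0.$$
Multiplying by $cx_v-u$ gives $u^2\Phi G'=0$. Next take the upper limit in $c$. By Lemma \ref{PERS}, it has a component $\C\times Z$ with base $P_0$ and the same type. By (L2), the generic point of $Z$ satisfies (\ref{CUB}) and
\begin{equation}\label{OLD}
x_v\Phi G=0,\qquad u^2\Phi G'=0\qquad\text{for all }\Phi.
\end{equation}

The factor of $T$ indexed by $a$ acts on $Z$ by scaling $u$ alone. So we may regard $Z$ as a cone for the index set $I\setminus\{a\}$, with quadric $q'$ and vectors $u,y_i,z_i$. Its base contains the $(r-1)$-matching $\mu-x_vx_a$. It has a spanning set $B$ consisting of all coordinates of $u$ and at most $h_i$ coordinates of each of $y_i,z_i$. Here the $h_i$ have their new values, so $h_i\ge2r+3$, and
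\begin{equation}\label{EXC}
\varepsilon(Y)\le\varepsilon(Z)+t+1.
\end{equation}

\smallskip
{\em Case 1: $wG=0$, and $\Phi G'=0$ for all $\Phi$.}
Then $q'^{[r]}=0$. Starting from a transcendence basis in $B$, delete the $m-2$ coordinates of $u$. The result is $(m-1,r-1,t)$-admissible. We have $M(m-1,r-1,t)\le M-\frac12$ and $m+t-1\le M+\frac{r-1}2$. So (\ref{EXC}) and the induction hypothesis give
$$\varepsilon(Y)\le m+t-1+(r-1)\Big(M-\frac12\Big)\le rM.$$

\smallskip
{\em Case 2: $wG\neq0$, or $\Phi G'\ne0$ for some $\Phi$.}
We claim that $B$ can be changed so that it contains at most $2r+2$ coordinates of $u$, and still at most $h_i$ of each of $y_i,z_i$. Put $F=\C(q')$. If $wG\ne0$, then $u^2(wG)=0$ gives $\td(u/F)\le2r$ by Lemma \ref{ONE}, and the claim follows.

Suppose instead that $\Phi G'\ne0$, and let $y,z$ be the pair to which $\Phi$ belongs. By (\ref{OLD}) we have $y^2z^2(x_vG)=0$, where $x_vG$ is nonzero of degree $2r-1$. By Lemma \ref{TWO}, and after exchanging $y$ and $z$ if necessary, $\td(y/F)\le2r+3$. Replace the coordinates of $y$ in $B$ by coordinates forming a transcendence basis of $F(y)$ over $F$.

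Now write $\Phi=y^{3-e}z^e$ with $e\in\{1,2\}$. The form $H=y^{3-e}G'$ is nonzero, has degree $2r+1-e$, and has coefficients in $F(y)$. Since $u^2z^eH=0$, Lemma \ref{TWO} gives
$$\td(u/F(y))\le2r+2\qquad\text{or}\qquad\td(z/F(y))\le2r+3.$$
In the first event, replace the coordinates of $u$ in $B$ by a transcendence basis of $F(y,u)$ over $F(y)$. In the second, replace those of $z$ by a transcendence basis of $F(y,z)$ over $F(y)$, and those of $u$ by one of $F(y,z,u)$ over $F(y,z)$. The latter has at most $2r+2$ elements by Lemma \ref{ONE}, because $u^2$ annihilates the nonzero form $\Phi G'$ of degree $2r+1$. In both events the discarded coordinates are algebraic over $F$ and the new ones, so $B$ still spans. As $h_i\ge2r+3$, the claim is proved.

Starting from a transcendence basis in $B$, remove $v$. The first equation of (\ref{OLD}) becomes $\Phi G=0$. The base is unchanged, so (\ref{WSMALL}) still holds. The factor of $T$ indexed by $v$ now scales $w$ alone. We may therefore regard the result as a cone $Y'$ for $I\setminus\{v,a\}$, with quadric $p$ and with $(w,u)$ as an additional pair. Put $h_{t+1}=2r+2$. By (\ref{CUB}), (\ref{WSMALL}) and the claim, $Y'$ is $(m-2,r-1,t+1)$-admissible. Moreover,
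$$\varepsilon(Z)\le\varepsilon(Y')+t+2r+2.$$
Since $M(m-2,r-1,t+1)\le M$, (\ref{EXC}) and the induction hypothesis give
$$\varepsilon(Y)\le2t+2r+3+(r-1)M\le rM.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOC}]
A component of $X(n,r)$ through an $r$-matching $\mu$ is $(n,r,0)$-admissible. So its dimension is at most $rM(n,r,0)=D(n,r)$.

Conversely, $\mu$ lies on the hafnian hypersurface for its own $2r$ indices and any two others. It also lies in the subspace of all edges meeting a set which contains one end of each edge of $\mu$. One of these two subvarieties has dimension $D(n,r)$ at $\mu$.
\end{proof}

\section{The Ground Field and an Open Problem}

Theorem \ref{SING} fails in characteristic $2$, where the hafnian is the Pfaffian. It also fails in characteristic $3$. If $a_{ij}=s_is_j$, a $4\times4$ hafnian equals $3s_is_js_ks_l$. So in characteristic $3$ these matrices form an $n$-dimensional subvariety of $X(n,1)$, and the singular locus of the $6\times6$ hafnian has codimension at most $9$ rather than $10$.

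Over $\C$, we expect that $\dim X(n,r)=D(n,r)$ for all $n\ge2r+2$. The first case left open is $X(11,3)$, whose dimension is $27$ or $28$. By Theorem \ref{LOC}, it would suffice to show that some component of maximal dimension contains an $r$-matching.

\end{document}
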